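\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title[Initially compact extensions and products]{Initially compact extensions and van Douwen's problem on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle van Douwen's problem of whether initial $\kappa$-compactness is productive exactly when $\kappa$ is a singular strong limit cardinal. In ZFC, for every uncountable regular $\kappa$ there is a normal initially $\kappa$-compact space whose square is not initially $\kappa$-compact. On the other hand, adding $\aleph_{\w_2}$ Cohen reals to a model of GCH makes initial $\mathfrak c$-compactness productive. Thus productivity requires $\kappa$ to be singular, but it does not require $\kappa$ to be a strong limit. We also construct in ZFC a family of separable normal countably compact spaces whose product is not countably compact.
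\end{abstract}
\maketitle

\section{Introduction}

A space is \emph{initially $\kappa$-compact} if each of its open covers of size at most $\kappa$ has a finite subcover. For $\kappa=\w$ this is countable compactness. The following problem asks for which $\kappa$ this property satisfies Tychonoff's theorem. It goes back to van Douwen~\cite{vD}; see~\cite{Ste} for a survey of the subject.

\begin{problem}[van Douwen]\label{P1}
Is initial $\kappa$-compactness productive if and only if $\kappa$ is a singular strong limit cardinal?
\end{problem}

Nov\'ak~\cite{Nov} and Terasaka~\cite{Ter} showed that countable compactness is not productive. The ``if'' part of Problem~\ref{P1} was proved in~\cite{SV}.

\begin{theorem}[Stephenson, Vaughan]\label{SV}
Initial $\kappa$-compactness is productive for every singular strong limit cardinal $\kappa$.
\end{theorem}

The next result comes from~\cite{vD}. Its first item gives an affirmative answer to Problem~\ref{P1} under GCH.

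\begin{theorem}[van Douwen]\label{vD}\
\begin{enumerate}
\item {\em (GCH)} For every regular $\kappa$ there are two normal initially $\kappa$-compact spaces whose product is not initially $\kappa$-compact.
\item {\em (MA)} There are two normal countably compact spaces whose product is not countably compact.
\end{enumerate}
\end{theorem}

As far as we know, productivity has not previously been refuted in ZFC for any uncountable cardinal. Nor has it been shown to be consistent for any cardinal outside the scope of Theorem~\ref{SV}.

A counterexample to productivity is usually obtained by extending one space in two incompatible ways. Compact-like extensions are often built by a recursion which needs a set-theoretic hypothesis. Bardyla, Nyikos and Zdomskyy~\cite{BNZ} showed that for first-countable extensions such hypotheses are necessary. For example, they characterized the equality $\mathfrak b=\mathfrak s=\mathfrak c$ in terms of first-countable countably compact extensions. They also showed that normal and regular countably compact spaces can behave very differently. This suggests examining the hypotheses of Theorem~\ref{vD} in the same way.

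\begin{question}\label{Q}
Which set-theoretic assumptions are needed to obtain normal initially $\kappa$-compact spaces whose product is not initially $\kappa$-compact?
\end{question}

\section{Preliminaries}

The letters $\kappa,\lambda,\mu,\nu$ denote infinite cardinals. Normal spaces are assumed to be Hausdorff. A property is \emph{productive} if it is preserved by arbitrary products. Our positive results need no separation axioms.

For a regular $\kappa$ and $f,g\in\kappa^\kappa$ we write $f\leq^*g$ if $f(\xi)\leq g(\xi)$ for all sufficiently large $\xi<\kappa$. We need the following cardinals:
\begin{itemize}
\item $\mathfrak b_\kappa$ is the least size of an unbounded subset of $(\kappa^\kappa,\leq^*)$, and $\mathfrak b=\mathfrak b_\w$;
\item $\mathfrak d$ is the least size of a cofinal subset of $(\w^\w,\leq^*)$;
\item $\mathfrak u$ is the least size of a base of a free ultrafilter on $\w$.
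\end{itemize}
Recall that $\kappa<\mathfrak b_\kappa$ and $\mathfrak b\leq\min\{\mathfrak d,\mathfrak u\}$.

An ultrafilter $p$ on a regular cardinal $\kappa$ is \emph{uniform} if $\kappa\setminus\xi\in p$ for all $\xi<\kappa$. For such $p$, let $\cof(p)$ be the cofinality of the linearly ordered ultrapower $\kappa^\kappa/p$. This is a regular cardinal and
$$\mathfrak b_\kappa\leq\cof(p)\leq 2^\kappa.$$

Free ultrafilters $p,q$ on $\w$ are \emph{nearly coherent} if $\pi(p)=\pi(q)$ for some finite-to-one $\pi\in\w^\w$. This is an equivalence relation. We shall use the following result from~\cite{BB}.

\begin{theorem}[Banakh, Blass]\label{BB}
The number of near-coherence classes is either finite or $2^{\mathfrak c}$. If $\mathfrak d\leq\mathfrak u$, then it is $2^{\mathfrak c}$.
\end{theorem}

Let $p$ be an ultrafilter on a set $I$. A point $x\in X$ is a \emph{$p$-limit} of $f:I\to X$ if $f^{-1}(O)\in p$ for each neighborhood $O$ of $x$. Equivalently, $x\in\overline{f[A]}$ for each $A\in p$. The space $X$ is \emph{$p$-compact} if each $f:I\to X$ has a $p$-limit. The following facts are standard, see~\cite{Ber,Saks}.

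\begin{lemma}\label{basic}\
\begin{enumerate}
\item Every product of $p$-compact spaces is $p$-compact.
\item If $p$ has a base of size at most $\kappa$, then every initially $\kappa$-compact space is $p$-compact.
\item Suppose that for every regular $\lambda\leq\kappa$ the space $X$ is $p$-compact for some uniform ultrafilter $p$ on $\lambda$. Then $X$ is initially $\kappa$-compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take limits coordinatewise. For (2), intersect the sets $\overline{f[A]}$, where $A$ runs over the base.

Suppose that the conclusion of (3) fails. Take a centered family of closed sets with empty intersection and of least possible size, and enumerate it in the order type of its cardinality. The intersections of its proper initial segments are nonempty. Passing to a cofinal subsequence, we get a decreasing sequence $(F_\xi)_{\xi<\lambda}$ of nonempty closed sets with empty intersection, where $\lambda\leq\kappa$ is regular. If $f(\xi)\in F_\xi$ for all $\xi$, then $f$ has no limit along a uniform ultrafilter.
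\end{proof}

For undefined notions we refer to~\cite{int,Jech}.

\section{Main results}

Our solution of Problem~\ref{P1} combines ``non-productivity theorems'' with a ``productivity theorem''. They are established in Sections~\ref{neg} and~\ref{pos}, respectively. The first result removes GCH from Theorem~\ref{vD}(1) for all uncountable regular cardinals.

\begin{theorem}\label{regular}
For every uncountable regular cardinal $\kappa$ there is a zero-dimensional normal initially $\kappa$-compact space $X$ such that $X^2$ is not initially $\kappa$-compact. Moreover, $X$ is initially $\nu$-compact for all $\nu<\mathfrak b_\kappa$.
\end{theorem}

The second result shows that the continuum itself can be a cardinal at which productivity holds.

\begin{theorem}\label{Cohen}
Let $\kappa$ be a singular strong limit cardinal with $\cf(\kappa)>\w_1$. After adding $\kappa$ Cohen reals, $\mathfrak c=\kappa$ and every product of initially $\mathfrak c$-compact spaces is initially $\mathfrak c$-compact.
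\end{theorem}

Together these theorems solve Problem~\ref{P1}.

\begin{corollary}\label{solution}
The following assertions hold:
\begin{enumerate}
\item If initial $\kappa$-compactness is productive, then $\kappa$ is singular.
\item The statement ``initial $\kappa$-compactness is productive if and only if $\kappa$ is a singular strong limit cardinal'' is independent of ZFC.
\end{enumerate}
\end{corollary}

Starting from GCH, we can describe all cardinals at which productivity holds in the extension.

\begin{corollary}\label{model}
In the model obtained by adding $\aleph_{\w_2}$ Cohen reals to a model of GCH, the following assertions are equivalent for every $\nu$:
\begin{enumerate}
\item $\nu$ is singular and $\nu\geq\mathfrak c$.
\item Initial $\nu$-compactness is productive.
\item The product of any two normal initially $\nu$-compact spaces is initially $\nu$-compact.
\end{enumerate}
\end{corollary}

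We now turn to countable compactness. If infinitely many factors are allowed, then Martin's Axiom can be dropped from Theorem~\ref{vD}(2).

\begin{theorem}\label{family}
There is a family of separable zero-dimensional normal countably compact spaces whose product is not countably compact.
\end{theorem}

Hence for regular $\kappa$ the answer to Question~\ref{Q} is that no assumption is needed. To obtain two countably compact factors we still use a hypothesis. It follows, for instance, from $\mathfrak b=\mathfrak d$, and so from MA.

\begin{theorem}\label{pair}
Assume that there are infinitely many near-coherence classes, as is the case when $\mathfrak d\leq\mathfrak u$. Then there is a separable zero-dimensional normal countably compact space whose square is not countably compact.
\end{theorem}

We do not know the answers to the following questions.

\begin{question}
Is the conclusion of Theorem~\ref{pair} provable in ZFC?
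\end{question}

\begin{question}
Can initial $\aleph_\w$-compactness be productive when $\aleph_\w$ is not a strong limit cardinal?
\end{question}

\section{Non-productivity theorems}\label{neg}

As in~\cite{Nov,Ter,vD}, we look for two subspaces of a compact space whose intersection is far from compact.

Let $\kappa<\mu$ be regular cardinals, and let $\mathcal S=(S_i)_{i<\mu}$ be a sequence of subsets of $\kappa$ with characteristic functions $\chi_i$. Give $\kappa+1$ the order topology and define
$$\varphi:\kappa\to(\kappa+1)\times 2^\mu,\qquad \varphi(\xi)=\big(\xi,(\chi_i(\xi))_{i<\mu}\big).$$
Let $K$ be the closure of $\varphi[\kappa]$. We call the first coordinate of a point of $K$ its \emph{height}. Let $Y$ be the set of points of $K$ of height less than $\kappa$. A subset of $Y$ is \emph{unbounded} if the heights of its points are unbounded in $\kappa$. For $j\in\{0,1\}$ put
\begin{gather*}
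\Sigma_j=\{x\in2^\mu: x(i)=j\text{ for all sufficiently large }i<\mu\},\\
T_j=K\cap(\{\kappa\}\times\Sigma_j),\qquad X_j(\mathcal S)=Y\cup T_j.
\end{gather*}
The spaces $X_j(\mathcal S)$ are zero-dimensional and Hausdorff. They are separable if $\kappa=\w$.

\begin{lemma}\label{diagonal}
The product $X_0(\mathcal S)\times X_1(\mathcal S)$ is not initially $\kappa$-compact.
\end{lemma}

\begin{proof}
Its intersection with the diagonal of $K^2$ is a closed copy of $X_0(\mathcal S)\cap X_1(\mathcal S)=Y$. The sets of points of height less than $\xi$, for $\xi<\kappa$, form an open cover of $Y$ with no finite subcover.
\end{proof}

The next lemma is proved by the usual closing-off argument for $\Sigma$-products, cf.~\cite{Cor}.

\begin{lemma}\label{Sigma}
Disjoint closed subsets of $\Sigma_j$ have disjoint closures in $2^\mu$.
\end{lemma}

\begin{proof}
Let $A,B$ be closed in $\Sigma_j$, and let $x\in2^\mu$ lie in the closures of both. Since $\mu$ is regular and uncountable, there are ordinals $\alpha_0<\alpha_1<\cdots<\mu$ with the following property. For each finite $F\subseteq\alpha_n$, each of $A$ and $B$ contains a point which agrees with $x$ on $F$ and equals $j$ on $\mu\setminus\alpha_{n+1}$.

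Put $\alpha=\sup_n\alpha_n<\mu$. Let $y$ agree with $x$ on $\alpha$ and equal $j$ elsewhere. Then $y\in\Sigma_j$, and every basic neighborhood of $y$ meets both $A$ and $B$. Hence $y\in A\cap B$.
\end{proof}

We call $\mathcal S$ \emph{$j$-admissible} if each unbounded subset of $Y$ has an accumulation point in $T_j$.

\begin{proposition}\label{extension}
If $\mathcal S$ is $j$-admissible, then $X_j(\mathcal S)$ is normal and initially $\nu$-compact for all $\nu<\mu$.
\end{proposition}

\begin{proof}
Write $X=X_j(\mathcal S)$. By admissibility, a closed subset of $X$ which misses $T_j$ is contained in $K\cap([0,\xi]\times2^\mu)$ for some $\xi<\kappa$. This is a compact subset of $X$. Therefore
\begin{equation}\tag{$*$}
\text{every closed subset of $X$ which misses $T_j$ is compact.}
\end{equation}

Fix $\nu<\mu$. Any $\nu$ points of $\Sigma_j$ lie in a compact subset of $\Sigma_j$, so $\Sigma_j$ is initially $\nu$-compact. Hence so is $T_j$, being closed in $\{\kappa\}\times\Sigma_j$. Given an open cover of $X$ of size at most $\nu$, finitely many of its members cover $T_j$. By $(*)$, finitely many more cover the rest of $X$.

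Now let $A,B$ be disjoint closed subsets of $X$. By Lemma~\ref{Sigma}, there is a clopen set $C\subseteq X$ which contains $A\cap T_j$ and misses $B\cap T_j$. By $(*)$, the sets $A\setminus C$ and $B\cap C$ are compact. So there are clopen sets $C_A\supseteq A\setminus C$ and $C_B\supseteq B\cap C$ with $C_A\cap B=C_B\cap A=\emptyset$. The clopen set $(C\cup C_A)\setminus C_B$ contains $A$ and misses $B$.
\end{proof}

Admissible sequences will be obtained from ultrafilters. For $A\subseteq\kappa$ and $h\in\kappa^\kappa$ put
$$A^h=\bigcup_{\delta\in A}(\delta,h(\delta)].$$

\begin{lemma}\label{criterion}
Let $p$ be a uniform ultrafilter on $\kappa$. Suppose that for every $h\in\kappa^\kappa$ and all sufficiently large $i<\mu$ there is $A\in p$ such that $\chi_i$ equals $j$ on $A^h$. Then $\mathcal S$ is $j$-admissible.
\end{lemma}

\begin{proof}
Let $Z\subseteq Y$ be unbounded. For each $\delta<\kappa$ pick $z_\delta=(h(\delta),x_\delta)\in Z$ with $h(\delta)>\delta$. This defines $h\in\kappa^\kappa$. Since $p$ is uniform, the $p$-limit of $(z_\delta)_{\delta<\kappa}$ in $K$ has the form $(\kappa,x)$.

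Let $i$ be sufficiently large for $h$, and take $A\in p$ as in the hypothesis. For $\delta\in A$ the set $(\delta,h(\delta)]\times2^\mu$ is an open neighborhood of $z_\delta$. Thus $z_\delta$ lies in the closure of $\varphi[(\delta,h(\delta)]]$, which gives $x_\delta(i)=j$. It follows that $x(i)=j$. Hence $(\kappa,x)\in T_j$.
\end{proof}

We call uniform ultrafilters $p_0,p_1$ on $\kappa$ \emph{far} if for every $h\in\kappa^\kappa$ there are $A_0\in p_0$ and $A_1\in p_1$ with $A_0^h\cap A_1^h=\emptyset$.

\begin{proposition}\label{far}
Let $p_0,p_1$ be far ultrafilters on $\kappa$ with $\cof(p_0)=\cof(p_1)=\mu$. Then some sequence $\mathcal S=(S_i)_{i<\mu}$ is both $0$-admissible and $1$-admissible.
\end{proposition}

\begin{proof}
For $j\in\{0,1\}$ let $(h_{j,i})_{i<\mu}$ represent an increasing cofinal sequence in $\kappa^\kappa/p_j$. Put $h_i=\max\{h_{0,i},h_{1,i}\}$. Choose $A_{j,i}\in p_j$ with $A_{0,i}^{h_i}\cap A_{1,i}^{h_i}=\emptyset$, and let $S_i=A_{1,i}^{h_i}$.

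Fix $j$ and $h\in\kappa^\kappa$. For all sufficiently large $i$, the set
$$A=\{\delta\in A_{j,i}:h(\delta)\leq h_i(\delta)\}$$
belongs to $p_j$. Since $A^h\subseteq A_{j,i}^{h_i}$, the function $\chi_i$ equals $j$ on $A^h$. Now apply Lemma~\ref{criterion}.
\end{proof}

On an uncountable regular cardinal such ultrafilters always exist.

\begin{proposition}\label{club}
Every uncountable regular cardinal $\kappa$ carries far ultrafilters $p_0,p_1$ with $\cof(p_0)=\cof(p_1)$.
\end{proposition}

\begin{proof}
By Solovay's theorem, $\kappa$ splits into $\kappa$ stationary sets. So there is a map $\pi:\kappa\to\kappa$ all of whose fibers are stationary. For each ultrafilter $q$ on $\kappa$, the sets $\pi^{-1}(B)$, $B\in q$, together with the clubs form a centered family. Hence there are $2^{2^\kappa}$ ultrafilters on $\kappa$ extending the club filter. They are all uniform.

The function $\cof$ takes at most $2^\kappa$ values. Thus two distinct ultrafilters $p_0,p_1$ extending the club filter satisfy $\cof(p_0)=\cof(p_1)$. Fix $S\in p_1\setminus p_0$.

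Given $h\in\kappa^\kappa$, consider the club $C=\{\delta<\kappa:h[\delta]\subseteq\delta\}$. If $\delta<\delta'$ are in $C$, then $h(\delta)<\delta'$. So the intervals $(\delta,h(\delta)]$, $\delta\in C$, are pairwise disjoint. The sets $A_0=C\setminus S$ and $A_1=C\cap S$ show that $p_0$ and $p_1$ are far.
\end{proof}

For $\kappa=\w$ we use near coherence instead.

\begin{lemma}\label{coherence}
Free ultrafilters on $\w$ which are not nearly coherent are far.
\end{lemma}

\begin{proof}
Suppose that $h$ witnesses that $p_0,p_1$ are not far. Split $\w$ into consecutive finite intervals $I_l$ such that $h(n)\leq\max I_{l+1}$ for $n\in I_l$. Let $\pi$ take the value $l$ on $I_l$. For all $A_0\in p_0$ and $A_1\in p_1$, the sets $\pi[A_0]$ and $\pi[A_1]$ are at distance at most $1$. Hence $\pi(p_1)$ is the translate of $\pi(p_0)$ by $-1$, $0$ or $1$.

By symmetry, only translation by $1$ needs an argument. If $\pi(p_0)$ contains the even numbers, then $l\mapsto\lfloor l/2\rfloor$ sends $\pi(p_0)$ and $\pi(p_1)$ to the same ultrafilter. Otherwise $l\mapsto\lfloor(l+1)/2\rfloor$ does. So $p_0$ and $p_1$ are nearly coherent.
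\end{proof}

Omitting the limit along a single ultrafilter requires no hypothesis. The use of towers for this purpose, as in Case~1 below, is well known; see~\cite{NV}.

\begin{proposition}\label{single}
For every free ultrafilter $u$ on $\w$ there is a separable zero-dimensional normal countably compact space which is not $u$-compact.
\end{proposition}

\begin{proof}
It suffices to find an uncountable regular $\mu$ and a $0$-admissible sequence $\mathcal S=(S_i)_{i<\mu}$ of elements of $u$. Indeed, $X_0(\mathcal S)$ is then normal and countably compact by Proposition~\ref{extension}. The unique $u$-limit of $\varphi$ in $K$ is $(\w,x)$ with $x$ constantly $1$, and this point is not in $X_0(\mathcal S)$.

Fix an unbounded $\leq^*$-increasing sequence $(f_\alpha)_{\alpha<\mathfrak b}$ of increasing functions. For a strictly increasing $h\in\w^\w$ put
$$k_h(m)=\min\{n:m\leq h(n)\},\qquad R_\alpha(h)=\{m\in\w:f_\alpha(k_h(m))<m\}.$$
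Since $k_h$ tends to infinity, the sets $R_\alpha(h)$ decrease modulo finite as $\alpha$ grows. No infinite set $E$ is almost contained in all of them. Otherwise the function $g(n)=\min\{m\in E:k_h(m)\geq n\}$ would bound every $f_\alpha$, because
$$f_\alpha(n)\leq f_\alpha(k_h(g(n)))<g(n)$$
for all but finitely many $n$.

\smallskip
\emph{Case 1: for some $h$, all the sets $R_\alpha(h)$ belong to $u$.} Let $\mu=\mathfrak b$ and $S_\alpha=R_\alpha(h)$. For each infinite $E\subseteq\w$ there is $\alpha$ such that $E\setminus S_\alpha$ is infinite. This set is almost disjoint from $S_\beta$ for all $\beta\geq\alpha$. So all accumulation points of $\varphi[E\setminus S_\alpha]$ in $K$ lie in $T_0$, and $\mathcal S$ is $0$-admissible.

\smallskip
\emph{Case 2: for each $h$ there is $\alpha$ with $R_\alpha(h)\notin u$.} We recursively choose sets $B_\alpha\subseteq\w$, $\alpha<\mathfrak b$, such that $B_\alpha^{f_\alpha}\notin u$ and all finite intersections of these sets are infinite.

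At stage $\alpha$ there are fewer than $\mathfrak b$ finite intersections of the sets already chosen. Hence we can split $\w$ into consecutive finite intervals $I_l$ so that each of these intersections meets all but finitely many $I_l$. We may also require that $f_\alpha(n)\leq\max I_{l+1}$ for $n\in I_l$. Put $B=\bigcup_lI_{4l}$ and $B'=\bigcup_lI_{4l+2}$. The sets $B^{f_\alpha}$ and $(B')^{f_\alpha}$ are disjoint, so one of $B,B'$ can serve as $B_\alpha$.

Let $p$ be a free ultrafilter containing all $B_\alpha$. We claim that for each $h\in\w^\w$ there is $A\in p$ with $A^h\notin u$. Enlarging $h$, we may assume that it is strictly increasing. Take $\alpha$ with $R_\alpha(h)\notin u$. If $n<m\leq h(n)$ and $m\notin R_\alpha(h)$, then $m\leq f_\alpha(k_h(m))\leq f_\alpha(n)$. Therefore
$$B_\alpha^h\subseteq R_\alpha(h)\cup B_\alpha^{f_\alpha}\notin u,$$
which proves the claim.

Let $\mu=\cof(p)$, and let $(h_i)_{i<\mu}$ represent an increasing cofinal sequence in $\w^\w/p$. Choose $A_i\in p$ with $A_i^{h_i}\notin u$ and put $S_i=\w\setminus A_i^{h_i}\in u$. For each $h$ and all sufficiently large $i$, the set $A=\{n\in A_i:h(n)\leq h_i(n)\}$ belongs to $p$, and $A^h\cap S_i=\emptyset$. By Lemma~\ref{criterion}, $\mathcal S$ is $0$-admissible.
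\end{proof}

\section{A productivity theorem}\label{pos}

If $\kappa$ is a strong limit, then Lemma~\ref{basic}(2) applies to every ultrafilter on a smaller cardinal. In our model this is no longer available, and we reach the required limits in two steps.

\begin{lemma}\label{twostep}
Let $(p_t)_{t\in J}$ be ultrafilters on $\lambda$, each having a base of size at most $\kappa$. For $A\subseteq\lambda$ put $E(A)=\{t\in J:A\in p_t\}$. Let $\mathcal W$ be a filter base on $J$ of size at most $\kappa$ such that every $E(A)$ either contains or misses some member of $\mathcal W$. Then
$$p=\{A\subseteq\lambda:E(A)\text{ contains a member of }\mathcal W\}$$
is an ultrafilter, and every initially $\kappa$-compact space is $p$-compact.
\end{lemma}

\begin{proof}
The map $A\mapsto E(A)$ preserves finite intersections and complements, so $p$ is an ultrafilter.

Let $X$ be initially $\kappa$-compact and $f:\lambda\to X$. By Lemma~\ref{basic}(2), $f$ has a $p_t$-limit $x_t$ for each $t\in J$. Since $|\mathcal W|\leq\kappa$, there is a point
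$$x\in\bigcap_{W\in\mathcal W}\overline{\{x_t:t\in W\}}.$$
Let $O$ be an open neighborhood of $x$. The set $E(f^{-1}(O))$ contains $\{t:x_t\in O\}$, and so it meets every member of $\mathcal W$. By the hypothesis it contains a member of $\mathcal W$. Thus $f^{-1}(O)\in p$.
\end{proof}

Two ideas in the next proof have earlier sources. Raghavan and Shelah~\cite{RS} add a singular number of Cohen reals and count the sets which appear at bounded stages. They combine this with indecomposable ultrafilters, which require large cardinals. In their place we use a maximal filter of closed sets, a device familiar from the study of countably compact spaces under PFA~\cite{BDFN}.

\begin{proposition}\label{ultra}
Let $\kappa$ be a strong limit cardinal with $\cf(\kappa)>\w_1$, and let $G$ be $\Fn(\kappa,2)$-generic over $V$. In $V[G]$, every regular $\lambda<\kappa$ carries a uniform ultrafilter $p$ such that all initially $\kappa$-compact spaces are $p$-compact.
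\end{proposition}

\begin{proof}
We begin in $V$. For $\alpha\leq\kappa$ let $\PP_\alpha=\Fn(\alpha,2)$. Let $\BB_\alpha$ be its Boolean completion, regarded as a complete subalgebra of $\BB_\kappa$. By the countable chain condition,
\begin{equation}\label{continuity}
\BB_\delta=\bigcup_{\alpha<\delta}\BB_\alpha\quad\text{whenever }\cf(\delta)>\w.
\end{equation}
We write $\|\psi\|$ for the Boolean value of a statement $\psi$, and $G_\alpha$ for $G\cap\PP_\alpha$.

Let $D$ be the set of nonempty finite subsets of $\w_1$. Fix an ultrafilter $w$ on $D$ containing the sets $\{d\in D:\eta\in d\}$ for all $\eta<\w_1$. By recursion on $\alpha\leq\kappa$, choose a $\PP_\alpha$-name $\dot w_\alpha$ which is forced to be an ultrafilter on $D$ extending $w$ and all $\dot w_\beta$, $\beta<\alpha$.

Suppose that $(\dot p_d)_{d\in D}$ is a sequence of $\PP_\kappa$-names for ultrafilters on $\lambda$. Let $\lim_d\dot p_d$ be a fixed name for the ultrafilter
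$$\big\{A\subseteq\lambda:\{d\in D:A\in\dot p_d\}\in\dot w_\kappa\big\}.$$
Choose one name for each principal ultrafilter on $\lambda$. Let $J$ be the closure of this set of names under the operation $\lim$. This operation has $\w_1$ arguments, so
$$|J|\leq\lambda^{\w_1}<\kappa.$$
By induction on the construction of $J$, each $\dot p\in J$ is forced to contain some ground model set of size at most $\w_1$.

Call $F\subseteq J$ \emph{closed} if $\lim_d\dot p_d\in F$ for every sequence $(\dot p_d)_{d\in D}$ in $J$ with $\{d:\dot p_d\in F\}\in w$. Intersections of closed sets are closed. For $\xi<\lambda$ the sets
$$J_\xi=\{\dot p\in J:\|\lambda\setminus\xi\in\dot p\|=1\}$$
are closed, nonempty and decreasing. Extend $\{J_\xi:\xi<\lambda\}$ to a maximal centered family $\mathcal U$ of closed sets. Then $\mathcal U$ is closed under finite intersections, and every closed set outside $\mathcal U$ misses some member of $\mathcal U$.

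For a $\PP_\kappa$-name $\dot A$ for a subset of $\lambda$ and for $\alpha<\kappa$, put
$$S_\alpha(\dot A)=\{\dot p\in J:\|\dot A\in\dot p\|\in\BB_\alpha\}.$$
These sets increase with $\alpha$, and by~\eqref{continuity} they cover $J$.

\begin{claim}\label{closed}
Each set $S_\alpha(\dot A)$ is closed.
\end{claim}

\begin{proof}
Let $W\in w$ be such that $\dot p_d\in S_\alpha(\dot A)$ for all $d\in W$. The Boolean values $\|\dot A\in\dot p_d\|$, $d\in W$, define a $\BB_\alpha$-name $\dot E$ for the set $\{d\in W:\dot A\in\dot p_d\}$. It is forced that $\dot w_\kappa$ contains $W$ and extends the ultrafilter $\dot w_\alpha$. Hence
$$\|\dot A\in\lim\nolimits_d\dot p_d\|=\|\dot E\in\dot w_\kappa\|=\|\dot E\in\dot w_\alpha\|\in\BB_\alpha.\qedhere$$
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{bounded}
For every $\dot A$ there is $\alpha<\kappa$ such that $S_\alpha(\dot A)\in\mathcal U$.
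\end{claim}

\begin{proof}
Write $S_\alpha=S_\alpha(\dot A)$ and suppose that the claim fails. By Claim~\ref{closed}, for each $\alpha<\kappa$ there is $F_\alpha\in\mathcal U$ disjoint from $S_\alpha$.

We recursively choose increasing ordinals $\alpha_\eta<\kappa$, for $\eta<\w_1$, and names $\dot p_d\in J$, for $d\in D$, such that
\begin{equation}\label{choice}
\dot p_d\in S_{\alpha_{\max(d)+1}}\cap\bigcap_{\eta\in d}F_{\alpha_\eta}.
\end{equation}
Put $\alpha_0=0$ and take suprema at limit stages. Once $\alpha_\zeta$ is defined, pick $\dot p_d\in\bigcap_{\eta\in d}F_{\alpha_\eta}$ for each of the countably many $d$ with $\max(d)=\zeta$. Then choose $\alpha_{\zeta+1}>\alpha_\zeta$ so that all these names belong to $S_{\alpha_{\zeta+1}}$.

Let $\delta=\sup_{\eta<\w_1}\alpha_\eta$ and $\dot p=\lim_d\dot p_d$. Since $\cf(\kappa)>\w_1$, we have $\delta<\kappa$. All $\dot p_d$ belong to the closed set $S_\delta$, so $\dot p\in S_\delta$. As $\cf(\delta)=\w_1$, equation~\eqref{continuity} gives $\dot p\in S_{\alpha_\eta}$ for some $\eta<\w_1$.

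On the other hand, \eqref{choice} shows that $\dot p_d\in F_{\alpha_\eta}$ whenever $\eta\in d$. The set of such $d$ is in $w$ and $F_{\alpha_\eta}$ is closed, so $\dot p\in F_{\alpha_\eta}$. This contradicts $F_{\alpha_\eta}\cap S_{\alpha_\eta}=\emptyset$.
\end{proof}

We now pass to $V[G]$. For $t\in J$ let $p_t$ be the interpretation of the name $t$. In $V$ we have $\kappa^{\w_1}=\kappa$, so $2^\w=2^{\w_1}=\kappa$ in $V[G]$. Each $p_t$ contains a set of size at most $\w_1$, and hence has a base of size at most $\kappa$.

Consider the Boolean algebra
$$\mathcal A=\bigcup_{\alpha<\kappa}\big(\mathcal P(J)\cap V[G_\alpha]\big).$$
Since $|J|<\kappa$ and $\kappa$ is a strong limit in $V$, for each $\alpha<\kappa$ there are fewer than $\kappa$ nice $\PP_\alpha$-names for subsets of $J$. Thus $|\mathcal A|\leq\kappa$. Let $\mathcal W$ be an ultrafilter of $\mathcal A$ extending $\mathcal U$.

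Let $A\subseteq\lambda$ have the name $\dot A$, and take $\alpha$ as in Claim~\ref{bounded}. In the notation of Lemma~\ref{twostep}, the set $E(A)\cap S_\alpha(\dot A)$ has a $\BB_\alpha$-name and so belongs to $\mathcal A$. Since $S_\alpha(\dot A)\in\mathcal W$, one of the sets
$$S_\alpha(\dot A)\cap E(A),\qquad S_\alpha(\dot A)\setminus E(A)$$
is in $\mathcal W$. So Lemma~\ref{twostep} yields an ultrafilter $p$ on $\lambda$ such that all initially $\kappa$-compact spaces are $p$-compact. Finally, $p$ is uniform, because $E(\lambda\setminus\xi)\supseteq J_\xi\in\mathcal W$ for every $\xi<\lambda$.
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem~\ref{regular}}
Given an uncountable regular $\kappa$, we seek a zero-dimensional normal space $X$ which is initially $\nu$-compact for all $\nu<\mathfrak b_\kappa$ and whose square is not initially $\kappa$-compact.

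\begin{proof}
Propositions~\ref{club} and~\ref{far} provide a regular $\mu\geq\mathfrak b_\kappa>\kappa$ and a sequence $\mathcal S=(S_i)_{i<\mu}$ which is both $0$-admissible and $1$-admissible. Let $X$ be the topological sum of $X_0(\mathcal S)$ and $X_1(\mathcal S)$. By Proposition~\ref{extension}, $X$ is normal and initially $\nu$-compact for all $\nu<\mu$. Its square contains $X_0(\mathcal S)\times X_1(\mathcal S)$ as a closed subspace. By Lemma~\ref{diagonal}, $X^2$ is not initially $\kappa$-compact.
\end{proof}

\subsection*{Proof of Theorem~\ref{Cohen}}
Let $\kappa$ be a singular strong limit cardinal with $\cf(\kappa)>\w_1$. We must verify that $\Fn(\kappa,2)$ forces both $\mathfrak c=\kappa$ and the productivity of initial $\kappa$-compactness.

\begin{proof}
The forcing preserves cardinals and cofinalities, and it gives $\mathfrak c=\kappa$ since $\kappa^\w=\kappa$. In the extension, let $X$ be a product of initially $\kappa$-compact spaces. As $\kappa$ is singular, every regular $\lambda\leq\kappa$ is smaller than $\kappa$. By Proposition~\ref{ultra} and Lemma~\ref{basic}(1), for each such $\lambda$ the space $X$ is $p$-compact for some uniform ultrafilter $p$ on $\lambda$. By Lemma~\ref{basic}(3), $X$ is initially $\kappa$-compact.
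\end{proof}

\subsection*{Proof of Corollary~\ref{solution}}
We must show that productivity fails at every regular cardinal and that the answer to Problem~\ref{P1} is independent of ZFC.

\begin{proof}
Assertion (1) follows from Theorem~\ref{regular} and, for $\kappa=\w$, from~\cite{Nov,Ter}.

Under GCH all singular cardinals are strong limits. So by (1) and Theorem~\ref{SV}, the statement in (2) holds under GCH. Now add $\aleph_{\w_2}$ Cohen reals to a model of GCH. By Theorem~\ref{Cohen}, initial $\mathfrak c$-compactness is productive in the extension, while $\mathfrak c$ is not a strong limit.
\end{proof}

\subsection*{Proof of Corollary~\ref{model}}
We work in the extension of a model of GCH by $\kappa=\aleph_{\w_2}$ Cohen reals.

\begin{proof}
(1) $\Rightarrow$ (2). For $\nu=\mathfrak c$ this is Theorem~\ref{Cohen}. Singular cardinals above $\mathfrak c$ remain strong limits, so Theorem~\ref{SV} applies to them. The implication (2) $\Rightarrow$ (3) is trivial.

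(3) $\Rightarrow$ (1). By Theorem~\ref{regular}, it is enough to refute (3) for $\nu<\mathfrak c$. Let $\mu=\nu^+<\kappa$. Let $\mathcal S=(S_i)_{i<\mu}$ consist of Cohen subsets of $\w$ added on pairwise disjoint sets of coordinates.

Each infinite $E\subseteq\w$ depends on countably many coordinates. So there is $i_0<\mu$ such that $(S_i)_{i\geq i_0}$ is generic over a model containing $E$. For $j\in\{0,1\}$ and finite $F\subseteq\mu\setminus i_0$, the set
$$\{n\in E:\chi_i(n)=j\text{ for all }i\in F\}$$
is then infinite. By compactness of $K$, the set $\varphi[E]$ has an accumulation point in $T_j$. Thus $\mathcal S$ is both $0$-admissible and $1$-admissible. By Proposition~\ref{extension} and Lemma~\ref{diagonal}, the spaces $X_0(\mathcal S)$ and $X_1(\mathcal S)$ are normal and initially $\nu$-compact, but their product is not countably compact.
\end{proof}

\subsection*{Proof of Theorem~\ref{family}}
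We seek separable zero-dimensional normal countably compact spaces whose product is not countably compact.

\begin{proof}
For each free ultrafilter $u$ on $\w$, Proposition~\ref{single} gives such a space $X_u$ and a sequence $\varphi_u:\w\to X_u$ with no $u$-limit. Suppose that the sequence $n\mapsto(\varphi_u(n))_u$ has a cluster point $x$ in $\prod_uX_u$. Then $x$ is its $v$-limit for some free ultrafilter $v$. The $v$-th coordinate of $x$ is a $v$-limit of $\varphi_v$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{pair}}
Assuming that there are infinitely many near-coherence classes, we seek a separable zero-dimensional normal countably compact space whose square is not countably compact.

\begin{proof}
By Theorem~\ref{BB}, there are $2^{\mathfrak c}$ near-coherence classes. The function $\cof$ takes at most $\mathfrak c$ values on free ultrafilters on $\w$. So there are $p_0,p_1$ which are not nearly coherent and satisfy $\cof(p_0)=\cof(p_1)$. By Lemma~\ref{coherence}, they are far. Let $\mathcal S$ be the sequence given by Proposition~\ref{far}. By Proposition~\ref{extension} and Lemma~\ref{diagonal}, the topological sum of $X_0(\mathcal S)$ and $X_1(\mathcal S)$ is as required.
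\end{proof}

\end{document}
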